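\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb}

\newtheorem{remark}{Remark}

\def\RR{\mathbb{R}}
\def\Prob{\mathrm{Prob}}
\def\Lmax{\Lambda^{max}}
\def\Lmin{\Lambda^{min}}
\def\lmax{\lambda^{max}}
\def\lmin{\lambda^{min}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}

\title{Gaussian Restricted Isometry Bounds: \\ Is one test vector enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many guarantees in compressed sensing assume that the measurement matrix has the Restricted Isometry Property (RIP). Blanchard, Cartis, and Tanner made such guarantees quantitative for Gaussian matrices by bounding the lower and upper RIP constants when all dimensions grow proportionally. Their proof rests on Edelman's estimates for the densities of the extreme eigenvalues of a Wishart matrix.

We give a short, self-contained proof of the same bounds which uses no eigenvalue density and no Gamma function. A Wishart matrix and its inverse are each evaluated at one random unit vector, a device borrowed from the analysis of condition numbers, and what remains is the Chernoff bound for a chi-square variable. The argument also removes the $\epsilon$ from the original statement and yields the later refinement of Bah and Tanner.
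\end{abstract}

\begin{AMS}
Primary: 60B20, 94A12. Secondary: 15A18, 60F10.
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{GAUSSIAN RESTRICTED ISOMETRY BOUNDS}{Is one test vector enough?}

\section{Introduction}\label{sec:intro}

Suppose that a positive semidefinite matrix $M$ of size $k\times k$ is hidden from view, and that we may learn only the number $u^TMu$ for one unit vector $u$ picked blindly. What can this reveal about the largest eigenvalue? For large $k$ the answer seems to be very little, since $u$ has an exponentially small chance of landing near the leading eigenvector. But that chance is known, and it is the same for every $M$. If $M$ is random, and large values of $u^TMu$ are much rarer than a lucky landing, then large eigenvalues must be rare too.

Compressed sensing calls for estimates on just this exponential scale. There a vector in $\RR^N$ which is $k$-sparse, meaning that it has at most $k$ nonzero entries, is to be recovered from its image under a matrix $A$ of size $n\times N$. Throughout, $1\le k\le n\le N$. The Restricted Isometry Property (RIP) of Cand\`es and Tao \cite{CT} controls all $\binom Nk$ choices of $k$ columns at once. We use it in the asymmetric form of \cite{BCT,FL}.

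\begin{definition}[RIP Constants]\label{def:rip}
The constants $L(k,n,N;A)$ and $U(k,n,N;A)$ are the least numbers $L,U\ge0$ for which
\[
(1-L)\|x\|_2^2\le\|Ax\|_2^2\le(1+U)\|x\|_2^2\quad\mbox{for all $k$-sparse }x\in\RR^N.
\]
\end{definition}

\begin{definition}[Proportional Growth]\label{def:pga}
Sizes $(k,n,N)$ grow proportionally with parameters $(\delta,\rho)$ if $n\to\infty$, $n/N\to\delta$ and $k/n\to\rho$. A probability then converges \emph{exponentially in $n$} if it is within $Ce^{-\beta n}$ of its limit for some constants $C,\beta>0$.
\end{definition}

For Gaussian $A$, Blanchard, Cartis, and Tanner \cite{BCT} bounded the two constants by functions $\cL(\delta,\rho)$ and $\cU(\delta,\rho)$. Their starting point is a pair of density estimates which Edelman \cite{Edelman} extracted from the joint law of all the eigenvalues of a Wishart matrix. The aims of this note are:
\begin{itemize}
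\item to prove their theorem in full from the law of a single entry of a Wishart matrix and of its inverse;
\item to handle the lower and upper constants with the same lemma;
\item to show that the refinement in \cite{BT}, and the application to $\ell^1$-minimization in \cite{BCT}, then take a few lines each.
\end{itemize}

Random test vectors are not new. Dixon \cite{Dixon} used them to estimate extreme eigenvalues, and Sankar, Spielman, and Teng \cite{SST} used them to bound the smallest singular value of a square Gaussian matrix. Closest to our work is that of B\"urgisser and Cucker \cite{BC}, who extended the latter argument to rectangular matrices. Our treatment of the smallest eigenvalue follows their outline, although their estimate is too weak to give $\cL$. What we add is that this device, combined with the Chernoff bound and applied at both ends of the spectrum, beats both of the exponents used in \cite{BCT}.

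Section~\ref{sec:bounds} states and proves the theorem. Section~\ref{sec:consequences} derives the two consequences and compares the proof with earlier ones.

\section{RIP Bounds for the Gaussian Ensemble}\label{sec:bounds}

A matrix with $n$ rows belongs to the \emph{Gaussian ensemble} if its entries are independent $\mathcal N(0,1/n)$ variables. If $X$ is such a matrix with $k$ columns, then $W_{n,k}=X^TX$ is a \emph{Wishart matrix}. We write $\Lmax(M)$ and $\Lmin(M)$ for the extreme eigenvalues of a symmetric matrix $M$, and $A_K$ for the columns of $A$ indexed by $K$.

\begin{definition}[The Bounds of \cite{BCT}]\label{def:bounds}
Put $H(p):=-p\log p-(1-p)\log(1-p)$, with natural logarithms and $0\log0=0$, and
\begin{align*}
\psi_{max}(\lambda,\rho)&:=\tfrac12\left[(1+\rho)\log\lambda+1+\rho-\rho\log\rho-\lambda\right],\\
\psi_{min}(\lambda,\rho)&:=H(\rho)+\tfrac12\left[(1-\rho)\log\lambda+1-\rho+\rho\log\rho-\lambda\right].
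\end{align*}
Let $\lmax(\delta,\rho)\ge1+\rho$ and $\lmin(\delta,\rho)\le1-\rho$ be the respective roots in $\lambda$ of
\begin{equation}\label{eq:roots}
\delta\psi_{max}(\lambda,\rho)+H(\rho\delta)=0,\qquad
\delta\psi_{min}(\lambda,\rho)+H(\rho\delta)=0,
\end{equation}
and set
\[
\cU(\delta,\rho):=\min_{\nu\in[\rho,1]}\lmax(\delta,\nu)-1,\qquad
\cL(\delta,\rho):=1-\lmin(\delta,\rho).
\]
\end{definition}

The two exponents will appear in the form
\begin{equation}\label{eq:products}
e^{2\psi_{max}}=\Big(\frac\lambda\rho\Big)^{\rho}\lambda\,e^{1+\rho-\lambda},\qquad
e^{2\psi_{min}}=\rho^{-\rho}\Big(\frac{\lambda}{(1-\rho)^2}\Big)^{1-\rho}e^{1-\rho-\lambda}.
\end{equation}
For $\rho>0$ the first expression exceeds $1$ at $\lambda=1+\rho$, and from there decreases strictly to $0$. For $0<\rho<1$ the second increases strictly from $0$ on $(0,1-\rho]$, and already exceeds $1$ at $\lambda=(1-\rho)^2$. Since $H\ge0$, the roots in \eqref{eq:roots} therefore exist, are unique, vary continuously with $\rho$, and satisfy
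\begin{equation}\label{eq:location}
\lmax(\delta,\rho)>1+\rho,\qquad 0<\lmin(\delta,\rho)<(1-\rho)^2.
\end{equation}

\begin{theorem}[Gaussian RIP Bounds]\label{thm:main}
Let $(k,n,N)$ grow proportionally with $\delta\in(0,1]$ and $\rho\in(0,1)$, and let $A$ be an $n\times N$ matrix from the Gaussian ensemble. For every $\epsilon\ge0$, both
\[
\Prob\big(L(k,n,N;A)<\cL(\delta,\rho)+\epsilon\big)\quad\mbox{and}\quad
\Prob\big(U(k,n,N;A)<\cU(\delta,\rho)+\epsilon\big)
\]
converge to $1$ exponentially in $n$.
\end{theorem}

The case $\epsilon>0$ is the main theorem of \cite{BCT}, titled there ``Validity of RIP Bounds.'' The degenerate values of the parameters are treated in Remark~\ref{rem:edges}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first lemma makes the opening paragraph of this note precise. It is the averaging step of \cite[Theorem 3.3]{SST} and \cite[Proposition 3.1]{BC}, stated for any rotation invariant matrix.

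\begin{lemma}[One Test Vector]\label{lem:test}
Let $M$ be a random positive semidefinite $k\times k$ matrix such that $Q^TMQ$ has the law of $M$ for every orthogonal $Q$. For $t>0$ and $a\in(0,1)$,
\[
\Prob\big(\Lmax(M)\ge t\big)\le 2k\,a^{-k/2}\,\Prob\big(M_{11}\ge(1-a)t\big).
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Take $u$ uniform on the unit sphere and independent of $M$. By invariance, $u^TMu$ has the law of $M_{11}$. Now fix $M$, and let $\theta\in[0,\pi/2]$ be the angle between $u$ and the line through a leading eigenvector, so that $u^TMu\ge\Lmax(M)\cos^2\theta$. In spherical coordinates $\theta$ has density $c\sin^{k-2}\theta$, and $c\ge2/\pi$ because $\sin\theta\le1$. Hence
\[
\Prob(\sin^2\theta\le a)\ge\frac2\pi\int_0^{\arcsin\sqrt a}\sin^{k-2}\theta\,\cos\theta\,d\theta
=\frac{2a^{(k-1)/2}}{\pi(k-1)}\ge\frac{a^{k/2}}{2k}.
\]
So for each $M$ with $\Lmax(M)\ge t$, the event $u^TMu\ge(1-a)t$ has probability at least $a^{k/2}/(2k)$. Averaging over $M$ gives the claim.
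\end{proof}

If $X$ is Gaussian then $XQ$ has the law of $X$. The lemma thus applies to $W_{n,k}$, and also to its inverse, which exists almost surely when $k\le n$. The facts we need about their corner entries are classical. Below, $\chi^2_m$ denotes a sum of $m$ squared independent standard normal variables.

\begin{lemma}[Corner Entries]\label{lem:chi}
Let $W=W_{n,k}$. Then $nW_{11}$ has the law of $\chi^2_n$ and, if $k\le n$, $n/(W^{-1})_{11}$ has the law of $\chi^2_{n-k+1}$. Moreover, $(se^{1-s})^{m/2}$ is an upper bound for $\Prob(\chi^2_m\ge ms)$ when $s\ge1$, and for $\Prob(\chi^2_m\le ms)$ when $0<s\le1$.
\end{lemma}

\begin{proof}
Write $W=X^TX$, and split $X$ into its first column $x$ and the remaining columns $Y$. Then $W_{11}=\|x\|_2^2$, and the Schur complement formula gives
\[
1/(W^{-1})_{11}=x^T\big(I-Y(Y^TY)^{-1}Y^T\big)x.
\]
This is the squared length of the projection of $x$ onto a subspace of dimension $n-k+1$ which is independent of $x$. Both laws follow. Both tail bounds are Markov's inequality for $\exp(\tau\chi^2_m)$ with $\tau=(1-1/s)/2$, a variable of mean $(1-2\tau)^{-m/2}=s^{m/2}$.
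\end{proof}

It remains to choose $a$. We do so first for the largest eigenvalue and then for the smallest.

\begin{proposition}\label{prop:max}
Let $n,k\ge1$ be any integers, $\rho=k/n$ and $\lambda\ge1+\rho$. Then
\[
\Prob\big(\Lmax(W_{n,k})\ge\lambda\big)\le
2k\exp\Big(n\Big[\psi_{max}(\lambda,\rho)+\frac12\log\Big(1-\frac\rho\lambda\Big)\Big]\Big).
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:test} with $M=W_{n,k}$, $t=\lambda$ and $a=\rho/\lambda$, and then Lemma~\ref{lem:chi} with $s=\lambda-\rho\ge1$. The probability is at most
\[
2k\Big(\frac\lambda\rho\Big)^{k/2}\Prob\big(\chi^2_n\ge ns\big)
\le2k\Big[\Big(\frac\lambda\rho\Big)^{\rho}(\lambda-\rho)\,e^{1+\rho-\lambda}\Big]^{n/2}.
\]
By \eqref{eq:products} this equals the stated bound.
\end{proof}

\begin{proposition}\label{prop:min}
Let $1\le k<n$, $\rho=k/n$ and $0<\lambda\le(1-\rho)^2$. Then
\[
\Prob\big(\Lmin(W_{n,k})\le\lambda\big)\le
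2k\exp\Big(n\Big[\psi_{min}(\lambda,\rho)-\frac{\rho\lambda}{2(1-\rho)}\Big]\Big).
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:test} with $M=W_{n,k}^{-1}$, $t=1/\lambda$ and $a=\rho$, and put $s=\lambda/(1-\rho)^2\le1$. By Lemma~\ref{lem:chi}, and after discarding one of the $n-k+1$ squares, the probability is at most
\begin{align*}
2k\rho^{-k/2}\,\Prob\Big(\chi^2_{n-k+1}\le\frac{n\lambda}{1-\rho}\Big)
&\le2k\rho^{-k/2}\,\Prob\big(\chi^2_{n-k}\le(n-k)s\big)\\
&\le2k\big[\rho^{-\rho}s^{1-\rho}e^{1-\rho-\lambda/(1-\rho)}\big]^{n/2}.
\end{align*}
By \eqref{eq:products} this equals the stated bound.
\end{proof}

Each exponent is that of Definition~\ref{def:bounds} plus a negative term. The union bound will cancel the former and leave the latter.

\begin{proof}[Theorem \ref{thm:main}]
It suffices to take $\epsilon=0$. We use $\binom Nj\le e^{NH(j/N)}$, which is the inequality $\binom Njp^j(1-p)^{N-j}\le1$ at $p=j/N$.

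Let $\nu\in[\rho,1]$ attain the minimum defining $\cU$, and put $\lambda=\lmax(\delta,\nu)$ and $j=\max(k,\lceil\nu n\rceil)$. Then $k\le j\le n$ and $j/n\to\nu$. Every $k$-sparse vector is $j$-sparse, so $U(k,n,N;A)\ge\lambda-1$ forces $\Lmax(A_K^TA_K)\ge\lambda$ for one of the $\binom Nj$ sets $K$ of size $j$. By \eqref{eq:location}, Proposition~\ref{prop:max} applies to each of these Wishart matrices once $n$ is large. The union bound and \eqref{eq:roots} give
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\Prob\big(U\ge\cU(\delta,\rho)\big)
&\le\frac{H(\nu\delta)}\delta+\psi_{max}(\lambda,\nu)+\frac12\log\Big(1-\frac\nu\lambda\Big)\\
&=\frac12\log\Big(1-\frac\nu\lambda\Big)<0.
\end{align*}

Next put $\lambda=\lmin(\delta,\rho)$. If $L(k,n,N;A)\ge1-\lambda$, then $\Lmin(A_K^TA_K)\le\lambda$ for one of the $\binom Nk$ sets $K$ of size $k$. By \eqref{eq:location}, Proposition~\ref{prop:min} applies once $n$ is large, and
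\begin{align*}
\limsup_{n\to\infty}\frac1n\log\Prob\big(L\ge\cL(\delta,\rho)\big)
&\le\frac{H(\rho\delta)}\delta+\psi_{min}(\lambda,\rho)-\frac{\rho\lambda}{2(1-\rho)}\\
&=-\frac{\rho\lambda}{2(1-\rho)}<0.
\end{align*}
Both failure probabilities are therefore exponentially small in $n$.
\end{proof}

\begin{remark}\label{rem:edges}
For $\epsilon>0$ the theorem extends to the rest of the square $[0,1]^2$ wherever the bounds have a meaning. At $\delta=0$ the equations \eqref{eq:roots} read $0=0$ and define nothing. At $\rho=1$ the proof for $U$ is unchanged, while the limiting value $\cL=1$ is valid because $L\le1$ always. At $\rho=0$ we have $\cL=\cU=0$. As $\rho\downarrow0$, both left sides in \eqref{eq:roots} tend to $\frac\delta2(\log\lambda+1-\lambda)$, which is negative for $\lambda\ne1$, so both roots tend to $1$. Since $L$ and $U$ are nondecreasing in $k$, the case $\rho=0$ follows by applying the theorem at sparsity $\lceil\rho'n\rceil$ for a small $\rho'>0$.
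\end{remark}

\section{Consequences and Comparisons}\label{sec:consequences}

In this section $A$ is Gaussian and $(k,n,N)$ grow proportionally with $\delta,\rho\in(0,1)$. Nothing here is needed for Theorem~\ref{thm:main}.

\subsection{A region of recovery for $\ell^1$-minimization}

We say that $\ell^1$-minimization recovers $x$ if $x$ is the unique minimizer of $\|z\|_1$ subject to $Az=Ax$. The undersampling theorem of \cite{BCT} combines the RIP bounds with the following deterministic criterion.

\begin{theorem}[Foucart and Lai \cite{FL}]\label{thm:FL}
If $2k\le n<N$ and
\[
1+U(2k,n,N;A)<(4\sqrt2-3)\big(1-L(2k,n,N;A)\big),
\]
then $\ell^1$-minimization recovers every $k$-sparse vector.
\end{theorem}

The threshold $\rho_S^{FL}(\delta)$ of \cite{BCT} is the solution $r\in(0,1/2)$ of the equation $1+\cU(\delta,2r)=(4\sqrt2-3)(1-\cL(\delta,2r))$. Because Theorem~\ref{thm:main} allows $\epsilon=0$, no perturbation of this equation is needed, and the threshold itself is included.

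\begin{corollary}
If $\rho\le\rho_S^{FL}(\delta)$, the probability that $\ell^1$-minimization recovers every $k$-sparse vector converges to $1$ exponentially in $n$.
\end{corollary}

\begin{proof}
Let $r=\rho_S^{FL}(\delta)$ and $j=\max(k,\lceil rn\rceil)$, so that $2j/n\to2r$. By Theorem~\ref{thm:main} with $\epsilon=0$, the hypothesis of Theorem~\ref{thm:FL} holds with $j$ in place of $k$, outside an event of exponentially small probability. Every $k$-sparse vector is $j$-sparse, and so is recovered.
\end{proof}

\subsection{The bounds of Bah and Tanner}

Bah and Tanner \cite[Theorem 2.3]{BT} lowered the entropy term by grouping supports inside larger sets, of size about $\gamma n$. Their bounds are the optimum over $\gamma$ of those below. The grouping is their idea; we replace their random covering by Markov's inequality.

\begin{corollary}
For $\gamma\in[\rho,1/\delta]$ let $E=\delta^{-1}H(\rho\delta)-\gamma H(\rho/\gamma)$. If $\lambda\ge1+\gamma$ solves $\psi_{max}(\lambda,\gamma)+E=0$, then $\Prob(U(k,n,N;A)\ge\lambda-1)\to0$. If $\gamma<1$ and $\lambda\le1-\gamma$ solves $\psi_{min}(\lambda,\gamma)+E=0$, then $\Prob(L(k,n,N;A)\ge1-\lambda)\to0$. Both limits are approached exponentially in $n$.
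\end{corollary}

\begin{proof}
Choose $k\le m\le N$ with $m/n\to\gamma$. If $\Lmax(A_K^TA_K)\ge\lambda$ for one set $K$ of size $k$, then the same holds for each of its $\binom{N-k}{m-k}$ supersets of size $m$. Markov's inequality for the number of sets of size $m$ with this property gives
\[
\Prob\big(U(k,n,N;A)\ge\lambda-1\big)\le R\cdot\Prob\big(\Lmax(W_{n,m})\ge\lambda\big),
\qquad R=\frac{\binom Nm}{\binom{N-k}{m-k}}=\frac{\binom Nk}{\binom mk}.
\]
In the same way, $\Prob(L(k,n,N;A)\ge1-\lambda)\le R\cdot\Prob(\Lmin(W_{n,m})\le\lambda)$. The standard bounds $e^{qH(k/q)}/(q+1)\le\binom qk\le e^{qH(k/q)}$ show that $n^{-1}\log R\to E$. In particular $E\ge0$, so the roots satisfy \eqref{eq:location} with $\gamma$ in place of $\rho$. Propositions~\ref{prop:max} and~\ref{prop:min} thus apply to $W_{n,m}$ for large $n$, and leave the negative exponents $\frac12\log(1-\gamma/\lambda)$ and $-\gamma\lambda/(2(1-\gamma))$.
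\end{proof}

\subsection{Comparison of proofs}

The proofs in \cite{BCT,BT} pass through four stages before the union bound can be used: the joint density of the Wishart eigenvalues with its normalizing constant, Edelman's two bounds on its marginals \cite{Edelman}, asymptotics for the Gamma functions in those bounds, and integration over the tails. In Section~\ref{sec:proof} these are all replaced by Lemmas~\ref{lem:test} and~\ref{lem:chi} and the two choices $a=\rho/\lambda$ and $a=\rho$.

The choice $a=\rho$ for the inverse is, in the limit, the one made by B\"urgisser and Cucker. They estimate the resulting small ball probability by the volume of the ball. In our notation, \cite[Proposition 3.1]{BC} has the exponent
\[
(1-\rho)\log\frac{e\sqrt\lambda}{1-\rho}
=\psi_{min}(\lambda,\rho)+\frac12\big(\lambda+1-\rho+\rho\log\rho\big)>\psi_{min}(\lambda,\rho),
\]
which does not give $\cL$. Lemma~\ref{lem:chi} retains the decay of the Gaussian density across the ball, and this is what brings the exponent below $\psi_{min}$. For the largest singular value they use Gaussian concentration rather than a test vector.

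Other routes to the RIP lead to other bounds. The net argument of Baraniuk, Davenport, DeVore, and Wakin \cite{BDDW} is elementary and also reduces to fixed vectors, but it does not aim at precise constants. Concentration of measure \cite{CT,DD} bounds the restricted singular values from below by $1-\sqrt\rho-\sqrt{2H(\rho\delta)/\delta}$. This is negative on much of the square, whereas $\lmin(\delta,\rho)$ is always positive. Elzanaty, Giorgetti, and Chiani \cite{EGC} work with the exact laws of the extreme eigenvalues at finite sizes. Stojnic \cite{Stojnic} uses Gaussian comparison inequalities, and tabulates bounds on the upper constant which are smaller than those of \cite{BT}. We do not claim to improve on the numerical values in these last two works.

\begin{thebibliography}{10}

\bibitem{BT}
B.~Bah and J.~Tanner.
\newblock Improved bounds on restricted isometry constants for {G}aussian matrices.
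\newblock {\em SIAM J. Matrix Anal. Appl.}, 31(5):2882--2898, 2010. arXiv:1003.3299.

\bibitem{BDDW}
R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin.
\newblock A simple proof of the restricted isometry property for random matrices.
\newblock {\em Constr. Approx.}, 28(3):253--263, 2008.

\bibitem{BCT}
J.~D. Blanchard, C.~Cartis, and J.~Tanner.
\newblock Compressed sensing: How sharp is the restricted isometry property?
\newblock {\em SIAM Rev.}, 53(1):105--125, 2011. arXiv:1004.5026.

\bibitem{BC}
P.~B\"urgisser and F.~Cucker.
\newblock Smoothed analysis of {M}oore--{P}enrose inversion.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 31(5):2769--2783, 2010. arXiv:1002.4690.

\bibitem{CT}
E.~J. Cand\`es and T.~Tao.
\newblock Decoding by linear programming.
\newblock {\em IEEE Trans. Inform. Theory}, 51(12):4203--4215, 2005.

\bibitem{DD}
S.~Dallaporta and Y.~De~Castro.
\newblock Sparse recovery from extreme eigenvalues deviation inequalities.
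\newblock arXiv:1604.01171, 2016.

\bibitem{Dixon}
J.~D. Dixon.
\newblock Estimating extremal eigenvalues and condition numbers of matrices.
\newblock {\em SIAM J. Numer. Anal.}, 20(4):812--814, 1983.

\bibitem{Edelman}
A.~Edelman.
\newblock Eigenvalues and condition numbers of random matrices.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 9(4):543--560, 1988.

\bibitem{EGC}
A.~Elzanaty, A.~Giorgetti, and M.~Chiani.
\newblock Limits on sparse data acquisition: {RIC} analysis of finite {G}aussian matrices.
\newblock arXiv:1802.03195, 2018.

\bibitem{FL}
S.~Foucart and M.-J. Lai.
\newblock Sparsest solutions of underdetermined linear systems via $\ell_q$-minimization for $0<q\le1$.
\newblock {\em Appl. Comput. Harmon. Anal.}, 26(3):395--407, 2009.

\bibitem{SST}
A.~Sankar, D.~A. Spielman, and S.-H. Teng.
\newblock Smoothed analysis of the condition numbers and growth factors of matrices.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 28(2):446--476, 2006. arXiv:cs/0310022.

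\bibitem{Stojnic}
M.~Stojnic.
\newblock Bounds on restricted isometry constants of random matrices.
\newblock arXiv:1306.3779, 2013.

\end{thebibliography}

\end{document}
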